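\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1(K)}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Rigidity of matching for $\alpha$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matching is known to hold for almost every parameter for the $\alpha$-continued fractions of Nakada, of Katok and Ugarcovici, and of Tanaka and Ito. We prove a converse. Consider all families $S(x) \bmod 1$, where $S(x)=a_\pm+c_\pm/x$ for $\pm x>0$ has arbitrary real coefficients, that are expanding for every $\alpha\in(0,1)$. Up to symmetry, the three classical families are the only ones with matching almost everywhere. For $S(x)=c/x$ and $S(x)=c/|x|$, almost every expanding parameter has matching exactly when $c$ comes from a Hecke group. Both results follow from a general criterion: if finite expansions are dense, then matching has full measure in an interval of expanding parameters if and only if the branches generate a locally discrete pseudogroup. To obtain discreteness, we evaluate the continued fractions in a second local field and show that matching makes their values independent of~$\alpha$.
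\end{abstract}

\section{Introduction}
Many one-parameter families of continued fraction algorithms are obtained by fixing a map $S$ and reducing it modulo~$1$ into a sliding interval. For $\alpha\in(0,1)$ and $x\in[\alpha-1,\alpha]$, one sets
\begin{equation}\label{eq:T}
T_\alpha(x)=S(x)-\lfloor S(x)+1-\alpha\rfloor \quad (x\ne0), \qquad T_\alpha(0)=0 .
\end{equation}
Throughout this paper,
\begin{equation}\label{eq:S}
S(x)=S_\pm(x):=a_\pm+\frac{c_\pm}{x}\quad\text{for }\pm x>0,
\end{equation}
with $a_\pm\in\RR$ and $c_\pm\in\RR\setminus\{0\}$. Iterating $T_\alpha$ gives a continued fraction with partial numerators $c_\pm$. The classical cases are
\begin{enumerate}[leftmargin=3.5em]
\item[(N)] $S(x)=1/|x|$, due to Nakada \cite{N},
\item[(KU)] $S(x)=-1/x$, due to Katok and Ugarcovici \cite{KU},
\item[(TI)] $S(x)=1/x$, due to Tanaka and Ito \cite{TI}.
\end{enumerate}
The fourth choice of signs, $-1/|x|$, is carried to (N) by the symmetry $(x,\alpha)\mapsto(-x,1-\alpha)$.

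\begin{definition}[Matching]
A parameter $\alpha$ \emph{matches} if $T_\alpha^M(\alpha-1)=T_\alpha^N(\alpha)$ for some $M,N\ge0$. Matching is \emph{prevalent} on an interval $J$ if Lebesgue almost every $\alpha\in J$ matches.
\end{definition}

Since the work of Nakada and Natsui \cite{NN}, matching has been the main tool for describing the entropy and the natural extension of $T_\alpha$. It is prevalent on $(0,1)$ in case (N) \cite{CT,KSS}, in case (KU) \cite{KU,CIT} and, by a theorem of Carminati, Langeveld and Steiner \cite{CLS}, in case (TI). Each of these proofs rests on explicit identities in the modular group.

It is observed in \cite[\S1.2]{CLS} that all known occurrences of matching appear to have an algebraic cause. Calta, Kraaikamp and Schmidt \cite[\S1.1]{CKS} ask for a simple characterization of the families that possess matching relations. Here we characterize prevalent matching for expanding families of the form \eqref{eq:T}--\eqref{eq:S}. The main point is that prevalence, a purely metric property, forces discreteness.

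\subsection{Prevalence of matching: new results}
The map $T_\alpha$ is uniformly expanding exactly when $\alpha$ lies in the open interval
\[
J_S=\{\alpha\in(0,1):\ \alpha^2<|c_+|,\ (1-\alpha)^2<|c_-|\}.
\]
We have $J_S=(0,1)$ if and only if $|c_+|,|c_-|\ge1$. In this class, the list above is complete.

\begin{theorem}\label{thm:three}
Let $|c_+|,|c_-|\ge1$. Matching is prevalent on $(0,1)$ if and only if $|c_+|=|c_-|=1$ and $a_+,a_-\in\ZZ$, that is, if and only if $(T_\alpha)$ is one of the families \textup{(N)}, \textup{(KU)}, \textup{(TI)} or the mirror image of \textup{(N)}.
\end{theorem}

Smaller numerators lead to the $\alpha$-Rosen fractions and their analogues of type (KU) and (TI). In the next statement, $|c|>1/4$ only says that $J_S\neq\emptyset$. We write $\tau(x)=x+1$ and
\[
\Gamma=\langle \tau,S_+,S_-\rangle\subset\PGL_2(\RR).
\]

\begin{theorem}\label{thm:hecke}
Let $S(x)=c/x$ or $S(x)=c/|x|$, with $|c|>1/4$. The following are equivalent:
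\begin{enumerate}[label=(\roman*)]
\item matching is prevalent on $J_S$,
\item $\Gamma$ is discrete,
\item $|c|=1/(4\cos^2(\pi/q))$ for an integer $q\ge3$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:two}
Non-discrete groups can produce plenty of matching. Let $S(x)=2/x$, let $z$ be the fractional part of $\alpha/(1-\alpha)$, and suppose that $2/(2+\alpha)<z<\alpha$. Then
\[
T_\alpha(\alpha)=\tfrac2\alpha-2,\quad T_\alpha^2(\alpha)=z,\quad T^3_\alpha(\alpha)=\tfrac2z-2,\quad T_\alpha(\alpha-1)=2-2z .
\]
Since $S(2-2z)=S(\frac2z-2)+1$, we get $T_\alpha^2(\alpha-1)=T_\alpha^4(\alpha)$ on infinitely many intervals. By Theorem~\ref{thm:three}, the matching and the non-matching parameters of this family both have positive measure.
\end{remark}

A criterion that applies to subintervals of $J_S$ must therefore take into account where the branches are used. For $J=(\alpha_1,\alpha_2)\subset J_S$, let $\GG_J$ be the pseudogroup generated by
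\[
\tau\ \text{on }\RR,\qquad S_+\ \text{on }(0,\alpha_2),\qquad S_-\ \text{on }(\alpha_1-1,0).
\]
For $\gamma\in\Gamma$, consider all compositions of these three partial maps and their inverses whose product in $\Gamma$ is $\gamma$. The union of their domains is an open set $\Dom(\gamma)\subset\RR$. The \emph{$\GG_J$-orbit} of $x$ is $\{\gamma x: x\in\Dom(\gamma)\}$. We call $\GG_J$ \emph{locally discrete} if there is no sequence $\gamma_n\to\id$ in $\Gamma\setminus\{\id\}$ such that all sets $\Dom(\gamma_n)$ contain a common non-empty open interval.

A real number is \emph{generic} if its stabilizer in $\Gamma$ is trivial; this excludes countably many numbers. We also need the following non-degeneracy condition, which we verify for the families in Theorems~\ref{thm:three} and~\ref{thm:hecke}:
\begin{equation}\tag{F}\label{F}
\text{for each }\alpha\in J,\text{ the set }\textstyle\bigcup_{n\ge0}T_\alpha^{-n}\{0\}\text{ is dense in }[\alpha-1,\alpha].
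\end{equation}

\begin{theorem}\label{thm:main}
Let $S$ be as in \eqref{eq:S}, and let $J\subset J_S$ be an open interval satisfying~\eqref{F}. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item matching is prevalent on $J$,
\item $\GG_J$ is locally discrete,
\item every generic $\alpha\in J$ whose $T_\alpha$-orbit is dense in $[\alpha-1,\alpha]$ matches.
\end{enumerate}
\end{theorem}

The principal implication is (i)$\,\Rightarrow\,$(ii). It assumes no bound on the matching exponents and none on the dimension of the exceptional set, which equals~$1$ in case (TI) \cite{CLS}.

The idea is as follows. If $\GG_J$ is not locally discrete, we embed the coefficients in a local field $K$ in which some elements close to the identity become large. We show that the $\alpha$-continued fraction of almost every real $x$ also converges in $\PP$, to a point $\xi_\alpha(x)$. The map $\alpha\mapsto\xi_\alpha$ satisfies a Lipschitz bound at each parameter, and it is locally constant at generic matching parameters. Prevalence makes it constant. Its value is then equivariant under all of $\GG_J$, and this contradicts the choice of~$K$.

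Section~\ref{sec:transfer} contains the estimates for transfer operators. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:nec} and~\ref{sec:suf}, and Theorems~\ref{thm:three} and~\ref{thm:hecke} in Section~\ref{sec:class}.

\subsection{Other families and related methods}
Outside the modular group, prevalence is proved in \cite{CKS} for families attached to the triangle groups of signature $(3,n,\infty)$. For $\alpha$-Rosen fractions, matching is described on part of the parameter range in \cite{DKS,KSSm}. The results closest to ours in the negative direction concern the maps $N/x \bmod 1$ on intervals that avoid~$0$. These have matching intervals \cite{CK}, but Kraaikamp and Langeveld \cite{KL} found, by a divisibility argument, parameter regions without any. For affine $S$, where Pisot numbers enter, see \cite{BCK}.

We borrow several ideas from other subjects. Carri\`ere and Ghys \cite{CG} showed that a dense subgroup of $\mathrm{PSL}_2(\RR)$ acts non-amenably on the projective line, so that its orbits cannot be the tail classes of a single map; this suggested Theorem~\ref{thm:main}. Measurable equivariant maps to a projective space over a second local field come from superrigidity \cite{M,Z}. Deducing the growth of matrix products from a unitary representation goes back to Furstenberg \cite{Fu}, and contraction on average to Le Page \cite{LP}. Proposition~\ref{p:gap} is a non-Markov counterpart of the amenability criteria in \cite{St,CDS}. Lemma~\ref{l:finite} is an abstract form of the finite diagrams of \cite[\S2]{CLS}, and Lemma~\ref{l:dense} is in the spirit of \cite{Sch}. The proofs below quote only a lemma of Breuillard and Gelander and Hecke's discreteness theorem.

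\section{Words and twisted transfer operators}\label{sec:transfer}
In Sections~\ref{sec:transfer}--\ref{sec:suf}, $J$ is as in Theorem~\ref{thm:main}. Fix $\alpha\in J$, and write $T=T_\alpha$ and $I=I_\alpha=(\alpha-1,\alpha)$. All constants may depend on $\alpha$. Choose $\eta>0$ with $\alpha\pm\eta\in J$. Then $|S'|\ge\lambda$ on $[\alpha-1-\eta,\alpha+\eta]\setminus\{0\}$, for some $\lambda>1$. The parabolic element
\begin{equation}\label{eq:p}
p=S_+^{-1}\tau^{\sgn c_+}S_+,\qquad p(x)=\frac{x}{1+x/|c_+|},
\end{equation}
fixes $0$, and $(0,\alpha_2)\subset\Dom(p)$.

A \emph{letter} consists of a sign and a \emph{digit} $d\in\ZZ$, and stands for the map
\[
g=S_\pm^{-1}\tau^d,\qquad g(y)=\frac{c_\pm}{y+d-a_\pm}.
\]
It is \emph{admissible} at $y\in I$ if $g(y)$ lies in $I$ and has the given sign. A word $h=g_1\cdots g_n$ is admissible at $y$ if each $g_i$ is admissible at $g_{i+1}\cdots g_n(y)$; then $T^n(hy)=y$. Let $D_h$ be the set of points at which $h$ is admissible, and let $W_n(y)$ be the set of words of length $n$ admissible at $y$. We call $h$ \emph{full} if $D_h=I$.

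Fix $d_0$ so large that every letter with $|d|\ge d_0$ and $\pm c_\pm d>0$ is full and maps $\overline I$ into $I$. These letters, and the words made of them, are called \emph{large}. The large letters generate $\Gamma$, and their images accumulate at $0$ from both sides.

\begin{lemma}\label{l:words}
There is a constant $A$ such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item For words of a given length $n$, the sets $D_h$ are open intervals, and only finitely many different ones occur. The sets $h(D_h)$ partition $I$ up to a countable set.
\item If $h\in W_n(y)$, then $(y-\eta,y+\eta)\subset\Dom(h)$, and on this interval $|h'|\le\lambda^{-n}$ and $|h''/h'|\le A$.
\item Every non-degenerate interval $U\subset I$ contains $w(I)$ for some full word $w$, which can be taken of any sufficiently large length.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g$ have sign $\pm$. Then $D_{hg}$ is the intersection of $I$ with an integer translate of $S_\pm(\{x\in D_h:\pm x>0\})$. The first assertion follows by induction. The sets $h(D_h)$ are disjoint, and they cover all points of $I$ whose orbit avoids $0$ and $\alpha-1$.

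(ii) The half-line $S_+((0,\alpha+\eta))$ contains the $\eta$-neighborhood of $S_+((0,\alpha))$, and likewise for $S_-$. So a letter $g$ admissible at $y$ has the $\eta$-neighborhood of $y$ in its domain, and maps it into that of $g(y)$. There we have $|g'|\le1/\lambda$ and $|g''/g'|=2|g|/|c_\pm|\le2/|c_\pm|$. Now apply the chain rule and sum a geometric series.

(iii) By \eqref{F}, there is $z$ in the interior of $U$ with $T^nz=0$; take $n$ minimal. The orbit of $z$ meets $\alpha-1$ at most once. So, on at least one side of $z$, the nearby points have the same first $n$ letters as $z$, and their first $n$ iterates lie in $I$. This gives a word $h$ with $h(0)=z$ that is admissible on a one-sided neighborhood of~$0$. Append a large letter whose image is close enough to $0$ on that side, and then any large word.
\end{proof}

Write $x\sim y$ if $T^nx=T^my$ for some $n,m\ge0$. The point $0$ is not generic, so generic orbits avoid it. We call $x$ \emph{regular} if it is generic and $T^nx\in I$ for all $n\ge0$. Put
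\[
u=T(\alpha),\qquad v=T(\alpha-1),
\]
so that $\alpha$ matches if and only if $u\sim v$.

\begin{lemma}\label{l:regular}
\textup{(i)} If $\alpha$ is generic, then $u$ and $v$ are regular.

\textup{(ii)} Let $\gamma\in\Gamma$. If $x$ and $\gamma x$ are regular and $x\sim\gamma x$, then $z\sim\gamma z$ for all $z$ close to~$x$.
\end{lemma}

\begin{proof}
(i) Suppose that $T^n(\alpha)$ or $T^n(\alpha-1)$ equals $\alpha-1$, with $n\ge1$. By genericity, the corresponding branch of $T^n$ is $\tau^{-1}$ or the identity. This contradicts expansion.

(ii) We have $x=h(y)$ and $\gamma x=\tilde h(y)$ for words $h,\tilde h$ admissible at a point $y$, and hence near $y$. Genericity gives $\gamma h=\tilde h$.
\end{proof}

In the same way, matching at a generic parameter is an identity in $\Gamma$, and it persists for nearby parameters. So the non-matching parameters differ from the bifurcation set, as defined in \cite{CLS}, only by a countable set.

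Let $\pi$ be a unitary representation of $\Gamma$ on a separable Hilbert space $H$. For $f:I\to H$, define the operator $L=L_\pi$ and its powers by
\[
L^nf(y)=\sum_{h\in W_n(y)}|h'(y)|\,\pi(h)^{-1}f(hy).
\]
The trivial representation gives the Perron--Frobenius operator $P$ of $T$. We have $\|L^nf\|\le P^n\|f\|$ pointwise, hence $\|Lf\|_1\le\|f\|_1$. Also $\sup\|f\|\le\var f+\|f\|_1$. The inequality of Lasota and Yorke \cite{LY} carries over to this setting.

\begin{lemma}\label{l:LY}
There are $C_0\ge1$ and $\theta\in(0,1)$ such that
\[
\var L^nf\le C_0\theta^n\var f+C_0\|f\|_1\qquad(n\ge0).
\]
In particular, the functions $P^n1$ are uniformly bounded.
\end{lemma}

\begin{proof}
Let $h$ have length $n$, with $D=D_h\ne\emptyset$, and put $f_h=|h'|\,\pi(h)^{-1}f\circ h$. Since $\var_D|h'|\le A|hD|$, we have
\[
\var_Df_h\le\lambda^{-n}\var_{hD}f+A|hD|\sup_{hD}\|f\|\le(1+A)\lambda^{-n}\var_{hD}f+A\int_{hD}\|f\|.
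\]
The extension of $f_h$ by zero to $I$ has variation at most $3\var_Df_h+\frac2{|D|}\int_{hD}\|f\|$. Summing over $h$ and using Lemma~\ref{l:words}(i), we obtain
\[
\var L^nf\le3(1+A)\lambda^{-n}\var f+B_n\|f\|_1
\]
with $B_n<\infty$. Choose $n$ such that the first coefficient is at most $1/2$, and iterate.
\end{proof}

Let $\Lambda\subset\Gamma$ be generated by the elements $h\tilde h^{-1}$, where $h,\tilde h$ are large words of equal length. We say that $\pi|_\Lambda$ has \emph{almost invariant vectors} if there are unit vectors $e_n$ with $\|\pi(\gamma)e_n-e_n\|\to0$ for each $\gamma\in\Lambda$.

\begin{proposition}\label{p:gap}
If $\pi|_\Lambda$ has no almost invariant vectors, then there are $C>0$ and $\kappa\in(0,1)$ such that
\[
\sup\|L^nf\|\le C\kappa^n(\var f+\|f\|_1).
\]
Moreover, $\|L^nf\|_1\to0$ for every $f\in L^1(I;H)$.
\end{proposition}

\begin{proof}
By assumption, there are $\varepsilon\in(0,1]$ and finitely many pairs $(h,\tilde h)$ as above such that each $e\in H$ satisfies
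\begin{equation}\label{eq:pairs}
\|\pi(h)^{-1}e-\pi(\tilde h)^{-1}e\|\ge\varepsilon\|e\|
\end{equation}
for one of the pairs. Appending the same large word to $h$ and $\tilde h$ does not affect \eqref{eq:pairs}, so we may assume that all these words have the same length $m_0$.

Put $B=8C_0$ and divide $I$ into $k>40B/\varepsilon$ equal intervals $U_i$. Take $m$ so large that $C_0\theta^m\le1/4$ and that there are full words $w_i$ of length $m-m_0$ with $w_i(I)\subset U_i$. We claim that, for some $\delta\in(0,1/2)$,
\begin{equation}\label{eq:loss}
\var f\le B\|f\|_1\quad\Longrightarrow\quad\|L^mf\|_1\le(1-\delta)\|f\|_1.
\end{equation}

Let $\|f\|_1=1$. Let $s_i$ be the supremum of $\|f\|$ on $U_i$, and $o_i$ the diameter of $f(U_i)$. Then $\sum s_i\ge k$ and $\sum o_i\le B$. The indices with $s_i<1/2$ contribute at most $k/2$ to the first sum, and those with $o_i>\varepsilon s_i/20$ contribute at most $20B/\varepsilon<k/2$. Some index $i$ is therefore of neither kind. For this index, there is a vector $e$ with $\|e\|\ge1/4$ and $\|f-e\|\le\varepsilon\|e\|/10$ on $U_i$.

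Choose $(h,\tilde h)$ satisfying \eqref{eq:pairs} for the vector $\pi(w_i)^{-1}e$. For any $y\in I$, consider the terms of $L^mf(y)$ indexed by $w_ih$ and $w_i\tilde h$. Their norms are bounded below by a constant $\delta_1>0$, because only finitely many words are involved. The unit vectors in their directions are at distance at least $\varepsilon-2\varepsilon/5\ge\varepsilon/2$. Hence the triangle inequality for these two terms loses at least $\delta_1(2-\sqrt{4-\varepsilon^2/4})$. So $\|L^mf\|\le P^m\|f\|-\delta$ on $I$ for a fixed $\delta>0$, and integration gives~\eqref{eq:loss}.

Set $\|f\|_*=\max\{\|f\|_1,\var f/(4C_0)\}$. Lemma~\ref{l:LY} gives $\var (L^mf)/(4C_0)\le\frac12\|f\|_*$. Furthermore, either $\|f\|_1\le\frac12\|f\|_*$ or \eqref{eq:loss} applies. Thus $\|L^mf\|_*\le(1-\delta)\|f\|_*$, which proves the first assertion. The second follows from the density of step functions in $L^1$.
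\end{proof}

\section{Prevalent matching implies discreteness}\label{sec:nec}
We represent elements of $\Gamma$ by real matrices of determinant $\pm1$, which are unique up to sign. Their entries generate a finitely generated ring $\mathcal R\subset\RR$.

\begin{lemma}[{Breuillard and Gelander \cite[Lemma~2.1]{BG}}]\label{l:BG}
For every infinite subset $X$ of a finitely generated integral domain, there is an embedding of the domain in a local field under which $X$ is unbounded.
\end{lemma}

Consider an embedding of $\mathcal R$ in a local field $K$, necessarily of characteristic zero. It sends $\gamma\in\Gamma$ to a matrix $\rho(\gamma)$ over $K$, of determinant $\pm1$ and defined up to sign. \emph{Until the end of the proof of Proposition~\ref{p:xi}, we assume that $\rho(\Gamma)$ is unbounded.}

We equip $K^2$ with the Euclidean norm if $K$ is $\RR$ or $\mathbb C$, and with the maximum norm otherwise. Then $\|M^{-1}\|=\|M\|$ whenever $\det M=\pm1$. For unit vectors $e,\tilde e$, the formula $\dist([e],[\tilde e])=|\det(e,\tilde e)|$ defines the standard metric on $\PP$. It is bounded by~$1$, projective maps are Lipschitz for it, and
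\begin{equation}\label{eq:dist}
\dist([Me],[M\tilde e])\le\frac1{\|Me\|\,\|M\tilde e\|}\qquad(\det M=\pm1).
\end{equation}
An unbounded sequence of such matrices has a subsequence $M_n$ that converges, after rescaling, to a matrix of rank one. There are then $\omega^+,\omega^-\in\PP$ with
\begin{equation}\label{eq:rankone}
M_n\omega\to\omega^+\quad\text{for all }\omega\neq\omega^-.
\end{equation}

\begin{lemma}\label{l:nomeasure}
The group $\rho(\Lambda)$ preserves no probability measure on $\PP$. Consequently, Proposition~\ref{p:gap} applies to the action of $\Gamma$ on the even functions in $L^2(K^2)$, and to its action on $\ell^2(Y)$ for every countable invariant set $Y\subset\PP$.
\end{lemma}

\begin{proof}
Two large letters of sign $+$ with consecutive digits show that $p\in\Lambda$. Also $h\Lambda h^{-1}\subset\Lambda$ for every large word $h$. For a large letter $g$, the parabolic element $\tilde p=gpg^{-1}\in\Lambda$ fixes $g(0)\ne0$, so it does not commute with $p$. Thus $\rho(p)$ and $\rho(\tilde p)$ are parabolic with different fixed points, and $\rho(\Lambda)$ has no finite orbit in $\PP$.

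Suppose that $\rho(\Lambda)$ preserves a probability measure. If $\rho(\Lambda)$ were unbounded, this measure would be carried by at most two points, by \eqref{eq:rankone}. So $\rho(\Lambda)$ is bounded. The matrices $\rho(p)$ and $\rho(\tilde p)$ generate the algebra of all $2\times2$ matrices. Hence, for every matrix $Z$, the conjugates $\rho(h)Z\rho(h)^{-1}$ remain bounded as $h$ ranges over the large words. Taking elementary matrices for $Z$, we see that the matrices $\rho(h)$ form a bounded semigroup. Its closure is a compact subsemigroup of a group, hence a group. Since the large letters generate $\Gamma$, the group $\rho(\Gamma)$ is bounded, a contradiction.

A unit vector $e$ in either representation defines a probability measure on $\PP$, the image of the measure with density $|e|^2$. For almost invariant vectors, any weak limit of these measures would be invariant.
\end{proof}

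The next estimate must be uniform in $y$, $\omega$ and $\tilde\omega$, because we shall apply it to points $\omega,\tilde\omega$ that depend on $y$ in an unknown way.

\begin{proposition}\label{p:contract}
There is $C>0$ such that, for all $n\ge0$, $y\in I$ and $\omega,\tilde\omega\in\PP$,
\[
\sum_{h\in W_n(y)}|h'(y)|\,\dist(\rho(h)\omega,\rho(h)\tilde\omega)\le\frac C{(n+1)^2}.
\]
\end{proposition}

\begin{proof}
Give $h\in W_n(y)$ the mass $|h'(y)|$. The total mass is $P^n1(y)\le C$, so we may assume that $n$ is large. By \eqref{eq:dist}, it suffices to show that, for each unit vector $e$, the words with $\|\rho(h)e\|\le n$ have mass $O(n^{-2})$, uniformly in $e$ and~$y$.

For $0\le i\le n$, let $h_i\in W_i(y)$ be the suffix of $h$ of length $i$, and put $M_i=\rho(h_i)$. The words with a prescribed suffix $h_i$ have mass
\begin{equation}\label{eq:suffix}
|h_i'(y)|\,P^{n-i}1(h_iy)\le C|h_i'(y)|.
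\end{equation}

\smallskip\noindent\textbf{Step 1.} There are $b>0$ and $\kappa<1$ such that, for all $Z\in\mathrm{SL}_2(K)$ and $R\ge1$,
\begin{equation}\label{eq:ball}
\text{the words with }\|M_iZ\|\le R\text{ have mass at most }C\kappa^iR^b .
\end{equation}
Let $\mathcal B$ be the closed unit ball of $K^2$. Apply Proposition~\ref{p:gap} to the constant map $I\to L^2(K^2)$ with value $1_{\mathcal B}$. It shows that the function
\[
\sum_{w\in W_i(y)}|w'(y)|\,1_{\rho(w)^{-1}\mathcal B}
\]
has $L^2$-norm at most $C\kappa^i$. If $\|\rho(w)Z\|\le R$, then $\rho(w)^{-1}\mathcal B$ contains the image under $Z$ of the ball of radius $1/R$. This image has Haar measure at least $C^{-1}R^{-2b}$, with $b$ depending only on $K$. Together with \eqref{eq:suffix}, this proves \eqref{eq:ball}.

\smallskip\noindent\textbf{Step 2.} A letter with digit $d$ has derivative $O(d^{-2})$ on $I$ as $|d|\to\infty$. By \eqref{eq:suffix}, the words containing a digit with $|d|>n^3$ have mass $O(n^{-2})$, and we discard them. All remaining letters satisfy $\|\rho(g)\|\le E$, where $E=Cn^3\ge1$.

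Choose a unit vector $e'$ with $\det(e,e')=1$, and put $s_i=\|M_ie\|$, $t_i=\|M_ie'\|$. We can write $M_ie'=\beta M_ie+e''$ with $|\beta|\le t_i/s_i$ and $\|e''\|=1/s_i$. In the Euclidean case this is orthogonal projection; otherwise, eliminate a coordinate in which $M_ie$ is largest. It follows that $t_{i+1}\le|\beta|s_{i+1}+E/s_i$. Since $s_{i+1}\ge s_i/E$, we obtain
\[
t_{i+1}/s_{i+1}\le t_i/s_i+E^2/s_i^2 .
\]
Let $s=s_j\le1$ be the smallest of $s_0,\dots,s_n$. Then
\begin{equation}\label{eq:ts}
s\ge E^{-j},\qquad t_i/s_i\le2nE^2/s^2\quad(0\le i\le n).
\end{equation}

\smallskip\noindent\textbf{Step 3.} If $j\le\sqrt n$ and $s_n\le n$, then \eqref{eq:ts} gives
\[
\|M_n\|\le s_n+t_n\le3n^2E^{2+2\sqrt n}=\exp(o(n)).
\]
By \eqref{eq:ball}, such words have exponentially small mass.

Suppose that $j>\sqrt n$. Fix $\zeta\in K$ with $|\zeta|>1$, and let $l$ be the integer with $|\zeta|^{-l-1}<s\le|\zeta|^{-l}$. Then $0\le l\le Cn\log n$. Let $Z_l$ be the matrix with columns $\zeta^le$ and $\zeta^{-l}e'$. Since $t_j\le2nE^2/s$, we have $\|M_jZ_l\|\le1+2nE^2|\zeta|$. Summing \eqref{eq:ball} over all possible pairs $(j,l)$ bounds the mass of these words by $n^{O(1)}\kappa^{\sqrt n}$, which is $O(n^{-2})$.
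\end{proof}

We can now evaluate the continued fractions in $\PP$. Consider measurable maps $\xi:\RR\to\PP$, identified when they agree almost everywhere, that satisfy $\xi(x+1)=\rho(\tau)\xi(x)$. For such maps we study the equation
\begin{equation}\label{eq:equiv}
\xi(S_\pm x)=\rho(S_\pm)\,\xi(x),\qquad\text{where $\pm$ is the sign of }x .
\end{equation}

\begin{proposition}\label{p:xi}
For each $\alpha\in J$, exactly one such map $\xi_\alpha$ satisfies \eqref{eq:equiv} almost everywhere on $I_\alpha$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every level set of $\xi_\alpha$ has measure zero.
\item There is $C(\alpha)<\infty$ such that $\int_0^1\dist(\xi_\alpha,\xi_\beta)\le C(\alpha)|\alpha-\beta|$ for all $\beta\in J$.
\item If $\alpha$ is generic and matches, then $\xi_\beta=\xi_\alpha$ for all $\beta$ close to $\alpha$.
\end{enumerate}
\end{proposition}

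\begin{proof}
Such a map $\xi$ is determined by its restriction to $I$, which is arbitrary. Define $\Phi\xi$ on $I$ by $\Phi\xi(gy)=\rho(g)\xi(y)$ for $g\in W_1(y)$. For almost every $x\in I$, equation \eqref{eq:equiv} says that $\Phi\xi(x)=\xi(x)$. A change of variables and Proposition~\ref{p:contract} give
\begin{equation}\label{eq:Phi}
\begin{split}
\int_I\dist(\Phi^n\xi,\Phi^n\tilde\xi)&=\int_I\sum_{h\in W_n(y)}|h'(y)|\dist\big(\rho(h)\xi(y),\rho(h)\tilde\xi(y)\big)\,dy\\
&\le\frac{C}{(n+1)^2}\,\big|\{y\in I:\xi(y)\ne\tilde\xi(y)\}\big|.
\end{split}
\end{equation}
Hence $\Phi$ has at most one fixed point. Taking $\tilde\xi=\Phi\xi$ and summing over $n$, we see that $\Phi^n\xi$ converges almost everywhere. The limit is a fixed point $\xi_\alpha$, and
\begin{equation}\label{eq:stab}
\int_I\dist(\xi,\xi_\alpha)\le C\,\big|\{x\in I:\xi(x)\neq\Phi\xi(x)\}\big|.
\end{equation}

(i) Let $Y$ be the union of the $\rho(\Gamma)$-orbits of the values that $\xi_\alpha$ takes on sets of positive measure. This set is countable. Define $f:I\to\ell^2(Y)$ by $f(x)=\delta_{\xi_\alpha(x)}$ if $\xi_\alpha(x)\in Y$, and $f(x)=0$ otherwise. For almost every $y$, all the vectors $\pi(h)^{-1}f(hy)$, $h\in W_n(y)$, equal $f(y)$. Thus $\|L^nf\|=P^n\|f\|$ almost everywhere, and $\|L^nf\|_1=\|f\|_1$ for all $n$. By Lemma~\ref{l:nomeasure} and Proposition~\ref{p:gap}, $f=0$.

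(ii) We have $\Phi\xi_\beta=\xi_\beta$ almost everywhere on $I_\alpha\cap I_\beta$. So \eqref{eq:stab} gives $\int_I\dist(\xi_\beta,\xi_\alpha)\le C|\alpha-\beta|$. Since $\rho(\tau)$ is Lipschitz, we may replace $I$ by $(0,1)$.

(iii) Write $S_+(\alpha)=\tau^du$ and $S_-(\alpha-1)=\tau^{\tilde d}v$. By Lemma~\ref{l:regular}, we have $u=h(y_0)$ and $v=\tilde h(y_0)$ for words $h,\tilde h$ admissible at a point $y_0$. The elements $S_+^{-1}\tau^dh$ and $\tau S_-^{-1}\tau^{\tilde d}\tilde h$ both send $y_0$ to $\alpha$, so they are the same element~$\gamma$. For almost every $x=\gamma y$ near $\alpha$, it follows that
\[
\rho(S_+)^{-1}\xi_\alpha(S_+x)=\rho(\gamma)\xi_\alpha(y)=\rho(\tau)\rho(S_-)^{-1}\xi_\alpha(S_-(x-1)).
\]
Hence $\xi_\alpha$ satisfies \eqref{eq:equiv} at $x$ if and only if it does so at $x-1$. One of these two points lies in $I$. So $\xi_\alpha$ satisfies \eqref{eq:equiv} almost everywhere on a neighborhood of $\overline I$. This neighborhood contains $I_\beta$ for $\beta$ close to $\alpha$, and uniqueness gives $\xi_\beta=\xi_\alpha$.
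\end{proof}

The following statement is slightly stronger than the implication (i)$\,\Rightarrow\,$(ii) in Theorem~\ref{thm:main}.

\begin{proposition}\label{p:rigid}
Suppose that matching is prevalent on $J$. Then there is no sequence $\gamma_n\to\id$ in $\Gamma\setminus\{\id\}$ such that each $\Dom(\gamma_n)$ contains almost all of a fixed non-empty open interval~$U$.
\end{proposition}

\begin{proof}
Suppose that such a sequence exists; we may take $U$ bounded. The entries of the $\gamma_n$ form an infinite subset of $\mathcal R$. By Lemma~\ref{l:BG}, we can choose $K$ and $\rho$ such that $\rho(\gamma_n)$ is unbounded. Passing to a subsequence, we assume \eqref{eq:rankone} for $M_n=\rho(\gamma_n)$.

Fix $\alpha_0\in J$ and put $\Delta(\alpha)=\int_0^1\dist(\xi_\alpha,\xi_{\alpha_0})$. By Proposition~\ref{p:xi}(ii), $\Delta$ is continuous, and it is Lipschitz on each of the sets $\{\alpha:C(\alpha)\le k\}$, $k\ge1$. These sets cover $J$, so $\Delta$ maps null sets to null sets. By Proposition~\ref{p:xi}(iii), $\Delta$ is locally constant on an open set of full measure, on which it takes only countably many values. Thus $\Delta(J)$ is an interval of measure zero, and $\Delta=0$.

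So $\xi=\xi_\alpha$ does not depend on $\alpha\in J$. It satisfies \eqref{eq:equiv} almost everywhere on $(\alpha_1-1,\alpha_2)$, and therefore $\xi(\gamma x)=\rho(\gamma)\xi(x)$ for almost every $x\in\Dom(\gamma)$. In particular,
\[
\xi(\gamma_nx)=\rho(\gamma_n)\xi(x)\quad\text{for almost every }x\in U .
\]
Since $\gamma_n\to\id$ in $C^1$ on $U$, Lusin's theorem shows that the left side converges to $\xi(x)$ in measure. The right side converges to $\omega^+$ unless $\xi(x)=\omega^-$. Hence $\xi\in\{\omega^+,\omega^-\}$ almost everywhere on $U$, contradicting Proposition~\ref{p:xi}(i).
\end{proof}

\section{Discreteness implies prevalent matching}\label{sec:suf}
We first show that two related orbits eventually differ by one of finitely many M\"obius maps.

\begin{lemma}\label{l:finite}
Let $\GG_J$ be locally discrete, and let $\alpha\in J$. There is a finite set $F\subset\Gamma$ with the following property. If $x,y$ are regular points of the same $\GG_J$-orbit, then for every sufficiently large $n$ there are $m\ge0$ and $\varphi\in F$ with $T^nx\in\Dom(\varphi)$ and $\varphi(T^nx)=T^my$.
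\end{lemma}

\begin{proof}
Let $y=\gamma x$ with $x\in\Dom(\gamma)$. Put $x_n=T^nx$ and $y_m=T^my$, and write $x=h_n(x_n)$, $y=\tilde h_m(y_m)$ with admissible words of lengths $n$ and $m$. Set
\[
\varphi_{n,m}=\tilde h_m^{-1}\gamma h_n,\qquad\sigma_{n,m}=|\varphi_{n,m}'(x_n)|,
\]
so that $\varphi_{n,m}(x_n)=y_m$. By Lemma~\ref{l:words}(ii), the following holds for all large $n$: we have $\sigma_{n,0}\le1$, the $\eta$-neighborhood of $x_n$ lies in $\Dom(\gamma h_n)$, and $|(\gamma h_n)''/(\gamma h_n)'|\le A+1$ on it. We consider only such $n$.

Both $\gamma h_n$ and $\tilde h_m$ then have bounded distortion. So there is $C_1\ge1$, independent of $x,y,n,m$, such that $\varphi=\varphi_{n,m}$ and $\sigma=\sigma_{n,m}$ satisfy
\begin{equation}\label{eq:state}
z\in\Dom(\varphi),\qquad \sigma/C_1\le|\varphi'(z)|\le C_1\sigma,\qquad|\varphi''(z)/\varphi'(z)|\le C_1(1+\sigma)
\end{equation}
whenever $|z-x_n|<\min\{\eta,\eta/(C_1\sigma)\}$.

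Choose $m$ with $\sigma=\sigma_{n,m}\le1<\sigma_{n,m+1}=\sigma|c_\pm|/y_m^2$. We claim that $\sigma_{n,m}$ or $\sigma_{n,m+1}$ lies in $[1/R,R]$, for a constant $R$ independent of $x,y,n$. Suppose that this fails for some large $R$. Then $\sigma<1/R$ and $y_m^2<|c_\pm|\sigma/R$. Assume that $y_m>0$; the other case is the same, with $S_-$ in place of $S_+$. Let $V$ be the half of $(x_n-\eta/2,x_n+\eta/2)$ on which $\varphi>y_m$. For $z\in V$ we have $0<\varphi(z)\le y_m+C_1\sigma<\alpha$, and \eqref{eq:p} gives
\[
|p\varphi(z)-\varphi(z)|\le(y_m+C_1\sigma)^2/|c_+|=O(\sigma/R).
\]
By \eqref{eq:state}, the non-trivial element $\varphi^{-1}p\varphi$ has $V$ in its domain and moves the points of $V$ by $O(1/R)$. If this happened for arbitrarily large $R$, then along a subsequence the intervals $V$ would contain a common interval, and these elements would converge to the identity. This contradicts local discreteness and proves the claim.

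Let $F$ be the set of all $\varphi_{n,m}$ with $\sigma_{n,m}\in[1/R,R]$, over all $x,y$ and all $n$ as above. By \eqref{eq:state}, $F$ is relatively compact in $\PGL_2(\RR)$, and the domain of each of its elements contains an interval of fixed length centered in $I$. If $F$ were infinite, it would contain a convergent sequence of distinct elements $\varphi_j$ whose domains contain a common interval. For large $j$, the domains of the elements $\varphi_{j+1}^{-1}\varphi_j\to\id$ would contain a fixed smaller interval. This again contradicts local discreteness.
\end{proof}

Finiteness alone does not make two orbits meet. For the orbits of $\alpha$ and $\alpha-1$, this will follow from counting classes on the two sides of a discontinuity.

\begin{proposition}\label{p:match}
Let $\GG_J$ be locally discrete. If $\alpha\in J$ is generic and its $T_\alpha$-orbit is dense in $\overline I$, then $\alpha$ matches.
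\end{proposition}

\begin{proof}
Take $F$ from Lemma~\ref{l:finite} and add the identity to it. Choose a non-empty open interval $V\subset I$ such that each of the finitely many open sets $\{z\in\Dom(\varphi):\varphi z\in I\}$, $\varphi\in F$, either contains $V$ or is disjoint from it. Let $F_V$ consist of the $\varphi$ of the first kind. Let $X$ be the set of generic points outside $\Gamma\alpha$. It is $\Gamma$-invariant, its complement is countable, and all points of $X\cap I$ are regular.

Let $k$ be the least number of $\sim$-classes met by $F_Vz$, for $z\in V\cap X$. At a point where it is attained, choose $\varphi_1=\id,\varphi_2,\dots,\varphi_k\in F_V$ representing these classes. By Lemma~\ref{l:regular}(ii), we can shrink $V$ around this point so that
\begin{enumerate}[label=(\alph*)]
\item for all $z\in V$, every point of $F_Vz$ is equivalent to one of $\varphi_1z,\dots,\varphi_kz$.
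\end{enumerate}
The minimality of $k$ then gives
\begin{enumerate}[label=(\alph*),start=2]
\item for all $z\in V\cap X$, the points $\varphi_1z,\dots,\varphi_kz$ are pairwise inequivalent.
\end{enumerate}
The orbit of $u$ visits $V$ infinitely often. Given finitely many regular points of the $\GG_J$-orbit of $\alpha$, apply Lemma~\ref{l:finite} with $x=u$ to all of them at one late visit. By (a), we obtain
\begin{enumerate}[label=(\alph*),start=3]
\item the regular points of the $\GG_J$-orbit of $\alpha$ lie in at most $k$ classes.
\end{enumerate}

Take a full word $w$ with $w(I)\subset V$, and a letter $g$ such that $g$ and $\tilde g=g\tau^{-1}$ are large. Put
\[
z=wg(\alpha-1)=w\tilde g(\alpha)\in V,\qquad z_i=\varphi_iz\quad(2\le i\le k).
\]
These are generic points of the $\GG_J$-orbit of $\alpha$. The points $z'$ near $z$ on one side have the form $wg(t)$ with $t$ slightly larger than $\alpha-1$. On the other side they have the form $w\tilde g(t)$ with $t$ slightly smaller than $\alpha$. In both cases $z'\sim T(t)$. So there are $\psi_v,\psi_u\in\Gamma$, with $\psi_vz=v$ and $\psi_uz=u$, such that $z'\sim\psi_vz'$ on the first side and $z'\sim\psi_uz'$ on the second.

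Each $z_i$ is regular. Otherwise, let $j\ge1$ be minimal with $T^jz_i=\alpha-1$. By genericity, the branch of $T^j$ at $z_i$ is $(\varphi_iwg)^{-1}$. For $z'=wg(t)$ on the first side, we then have $T^j(\varphi_iz')=t\sim z'$, contrary to (b).

By Lemma~\ref{l:regular}(ii), a relation $z_i\sim z_j$ with $i\ne j$ would persist near $z$, contrary to (b). Likewise, $z_i\sim u$ would give $\varphi_iz'\sim\psi_uz'\sim z'$ on the second side, and $z_i\sim v$ would give $\varphi_iz'\sim z'$ on the first. But by (c), two of the $k+1$ points $u,v,z_2,\dots,z_k$ are equivalent. Hence $u\sim v$.
\end{proof}

\begin{lemma}\label{l:dense}
For almost every $\alpha\in J$, the $T_\alpha$-orbit of $\alpha$ is dense in $\overline{I_\alpha}$.
\end{lemma}

\begin{proof}
Fix an open interval $U$ with rational endpoints. Let $\mathcal E$ be the Borel set of $\alpha\in J$ such that $U\subset I_\alpha$ and the $T_\alpha$-orbit of $\alpha$ avoids $U$. It suffices to show that no generic $\alpha\in\mathcal E$ is a density point of $\mathcal E$.

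Let $x$ be uniformly distributed in $(\alpha-\varepsilon,\alpha)$, with density $f$, and let $T=T_\alpha$. Then $T^ix$ has density $P^if$, and Lemma~\ref{l:LY} gives
\begin{equation}\label{eq:dens}
\var P^if\le C_0(\theta^i/\varepsilon+1).
\end{equation}
Let $n_1$ be minimal with $\theta^{n_1}\le\varepsilon$. Divide $I$ into a fixed number $k\ge4C_0$ of equal intervals. Since $P^{n_1}f$ has integral $1$ and variation at most $2C_0$, it is at least $1/2$ on one of them. Applying Lemma~\ref{l:words}(iii) to these intervals, we find $m$ and $\delta>0$, independent of $\varepsilon$, such that $P^nf\ge\delta$ on $I$ for $n=n_1+m$. So $T^nx\in U$ with probability at least $\delta|U|$.

Now use $x$ also as a parameter. We have $T_x^n(x)=T^n(x)$ unless $T^ix\in[\alpha-\varepsilon,\alpha)$ for some $1\le i\le n$. For a given $i$, this event has probability at most $C(\theta^i+\varepsilon)$, by \eqref{eq:dens}. For fixed $i_0$ and small $\varepsilon$, it does not occur for any $i\le i_0$, because $u$ is regular. The total probability is thus $O(\theta^{i_0}+\varepsilon\log(1/\varepsilon))$, which we can make smaller than $\delta|U|/2$. Hence $x\notin\mathcal E$ with probability at least $\delta|U|/2$, for all small~$\varepsilon$.
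\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{p:rigid} gives (i)$\,\Rightarrow\,$(ii), Proposition~\ref{p:match} gives (ii)$\,\Rightarrow\,$(iii), and Lemma~\ref{l:dense} gives (iii)$\,\Rightarrow\,$(i).
\end{proof}

\section{Classification results}\label{sec:class}
We begin by checking the hypothesis of Theorem~\ref{thm:main}.

\begin{lemma}\label{l:F}
Condition \eqref{F} holds on $J_S$ if $|c_+|,|c_-|\ge1$. It also holds if $a_\pm=0$ and $|c_\pm|=r^2$ with $1/2<r<1$.
\end{lemma}

\begin{proof}
Fix $\alpha\in J_S$. Call an open interval \emph{free} if none of its points is congruent modulo $1$ to a point of $[\alpha-1,\alpha)$ whose orbit reaches $0$. Suppose that non-empty free intervals exist. They contain no integers, so the supremum $\ell$ of their lengths is at most~$1$.

If $U\subset I$ is free, then $S(U)$ is a free interval of length at least $\lambda|U|$. So free intervals that avoid $\alpha+\ZZ$ have length at most $\ell/\lambda$. The union of the free intervals containing $\alpha$ is therefore a free interval $(\alpha-s,\alpha+t)$ with $s+t=\ell$. Applying $S$ to $(\alpha-s,\alpha)$ and $(\alpha-1,\alpha-1+t)$ gives $s<\ell\alpha^2/|c_+|$ and $t<\ell(1-\alpha)^2/|c_-|$. Since $\alpha^2+(1-\alpha)^2\le\max\{\alpha,1-\alpha\}$, we get
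\begin{equation}\label{eq:max}
\max\{\alpha,1-\alpha\}>\min\{|c_+|,|c_-|\}.
\end{equation}
This is impossible in the first case.

In the second case, $1-r<\alpha<r$. We claim that a free interval $U=\pm(x,y)\subset I$, with $0\le x<y$, has length less than $\ell/2$ if $y\le1/2$ or $y>r^2$. If $y\le\min\{1/2,r^2\}$, this holds because $|S'|>2$ on $U$. If $y>r^2$, then $r<r^2/y<1$. As $S(U)$ contains no integer, one of its integer translates is a longer free interval $\pm(x',y')\subset I$, with $x'\ge0$ and
\[
y'=1-r^2/y<1-r<1/2,\qquad y'\le y-(2r-1).
\]
Finitely many such steps lead back to the first situation, which proves the claim. By \eqref{eq:max}, it applies both to $y=\alpha$ and to $y=1-\alpha$. So $s,t<\ell/2$, a contradiction.
\end{proof}

The next proof adapts to the pseudogroup the classical fact that the horoballs of a discrete group at its cusps cannot be arbitrarily large.

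\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{l:F}, Theorem~\ref{thm:main} applies to $J=(0,1)$. If $|c_\pm|=1$ and $a_\pm\in\ZZ$, then $\Gamma\subset\PGL_2(\ZZ)$ is discrete and matching is prevalent. Conversely, assume that matching is prevalent, so that $\GG_J$ is locally discrete.

For $z\in\RR$, $\sigma=\pm1$ and $t>0$, define the parabolic map $Q=Q_{z,\sigma,t}$ by
\[
\frac1{Q(x)-z}=\frac1{x-z}+\sigma t .
\]
It maps each interval $z+\sigma(0,\varepsilon)$ into itself. Call $(z,\sigma,t)$ a \emph{cusp of radius} $\varepsilon>0$ if $Q\in\Gamma$ and $z+\sigma(0,\varepsilon)\subset\Dom(Q)$. By \eqref{eq:p}, $(0,1,1/|c_+|)$ is a cusp. If $\gamma(z)$ is finite and $z+\sigma(0,\varepsilon)\subset\Dom(\gamma)$, then conjugation by $\gamma$ turns a cusp of radius $\varepsilon$ into the cusp
\begin{equation}\label{eq:cusp}
\big(\gamma z,\ \sigma\sgn\gamma'(z),\ t/|\gamma'(z)|\big),
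\end{equation}
whose radius is the length of $\gamma(z+\sigma(0,\varepsilon))$. In particular, cusps can be translated by integers.

Let $t_0$ be the infimum of $t$ over all cusps. We show that $t_0>0$. Consider a cusp of radius $\varepsilon\le1/2$.
\begin{itemize}
\item If $z\notin\ZZ$, translate it so that $0<|z|\le1/2$, and apply $S_{\sgn z}$. (If the interval contains $0$, first shorten it so that it ends at $0$; its image is then a half-line.) This divides $t$ by at least $4$ and gives radius at least $2\varepsilon$.
\item If $z\in\ZZ$, translate it to $z=-\sigma$, and apply $S_{\sgn z}$. This does not increase $t$ and gives radius at least $\varepsilon/(1-\varepsilon)$.
\end{itemize}
After finitely many steps the radius is at least $1/2$. If $t_0$ were $0$, there would thus be cusps of radius $1/2$ with $z\in[0,1]$ and $t\to0$. Their maps $Q$ would tend to the identity, and a subsequence would contradict local discreteness. So $t_0>0$. The first operation also shows that every cusp with $t<4t_0$ has $z\in\ZZ$.

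The element $\Theta=S_+\tau S_-^{-1}$ maps the open half-line $H_-=S_-((-1,0))$ onto the open half-line $H_+=S_+((0,1))$, and $H_-\subset\Dom(\Theta)$. The endpoint of $H_\pm$ is $b_\pm=a_\pm\pm c_\pm$. For $0<x<1$,
\[
|S_-(x-1)-b_-|=|c_-|\,\frac{x}{1-x},\qquad|S_+(x)-b_+|=|c_+|\,\frac{1-x}x .
\]
Hence $|\Theta'|=|c_+c_-|/s^2$ at distance $s$ from $b_-$, and the same holds for $\Theta^{-1}$ and $b_+$.

Let $s\in(0,1]$ be the distance from $b_-$ to the nearest integer in $H_-$. Translate a cusp with $t<4t_0$ to this integer and apply $\Theta$. By \eqref{eq:cusp}, $t_0\le ts^2/|c_+c_-|$. Letting $t\to t_0$, we obtain
\[
1\le|c_+c_-|\le s^2\le1 .
\]
So $|c_+|=|c_-|=1$ and $s=1$, which means that $b_-\in\ZZ$. The same argument with $\Theta^{-1}$ gives $b_+\in\ZZ$. Therefore $a_\pm\in\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
Put $r=\sqrt{|c|}>1/2$ and $\iota(x)=-x$. Both $\Gamma$ and $\langle\tau,-r^2/x\rangle$ have index at most two in $\langle\tau,-r^2/x,\iota\rangle$. The second group is conjugate to $\langle x+1/r,-1/x\rangle$. By Hecke's theorem \cite{H}, for $0<1/r<2$ this group is discrete if and only if $1/r=2\cos(\pi/q)$ for an integer $q\ge3$. So (ii) and (iii) are equivalent. They imply (i) by Lemma~\ref{l:F} and Theorem~\ref{thm:main}. For $r\ge1$, (i) implies (iii) by Theorem~\ref{thm:three}.

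It remains to prove (i)$\,\Rightarrow\,$(ii) for $r<1$, where $J=J_S=(1-r,r)$. The elements $\gamma$ whose domain has full measure in $\RR$ form a subgroup $\Gamma'$ of $\Gamma$ containing $\tau$. By Proposition~\ref{p:rigid}, $\Gamma'$ is discrete, so it suffices to show that $\Gamma'=\Gamma$.

If $S(x)=c/x$, then $S$ is an involution that exchanges $(-r,r)$ with its exterior. So $S\in\Gamma'$.

If $S(x)=c/|x|$, then the involution $\iota=S_-^{-1}S_+$ has $(0,r)$ in its domain, and hence also $(-r,0)$. Since $\iota=\tau^{-n}\iota\tau^{-n}$ for all $n\in\ZZ$ and $r>1/2$, we get $\iota\in\Gamma'$. The domain of $S_+=\iota S_-$ therefore contains almost all of $(-r,r)$. As before, $S_+\in\Gamma'$, and then $S_-\in\Gamma'$.
\end{proof}

\section{Remarks and open questions}
\begin{enumerate}
\item For $S(x)=2/x$, the matching parameters and their complement both have positive measure (Remark~\ref{rem:two}). Are the matching parameters dense in $(0,1)$? Our proof gives no numerical lower bound for the measure of the complement.
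\item Theorems~\ref{thm:three} and~\ref{thm:hecke} do not classify the maps $a+c/x$ with $1/4<|c|<1$ and $a\notin\ZZ$. Can $\GG_{J_S}$ be locally discrete for such a map?
\item The pole at $0$ provides the full branches and the parabolic elements used above. Does Theorem~\ref{thm:main} extend, with topological mixing in place of \eqref{F}, to non-affine M\"obius maps whose pole lies outside the interval, such as those in \cite{CK,KL}? It cannot extend to affine maps, since matching is prevalent for certain quadratic Pisot slopes \cite{BCK} although arbitrarily small translations then occur.
\end{enumerate}

\end{document}
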